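\documentclass[letter]{ptptex}
\usepackage{amsmath}

\title{Exact bounds on the critical exponents of the jamming transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}

\abst{
A lower bound on the granular temperature of sheared grains near their jamming
density is proved from excluded volume alone. It holds for equal disks in a cell
of any size, and for polydisperse spheres in slender cells in two, three and four
dimensions. The exponent of the divergence is 2 in all these cases and is attained
by exact flows. The bound implies inequalities among the critical exponents, which
the values proposed by Otsuki and Hayakawa satisfy as equalities. Amorphous bulk
packings are not covered.
}

\begin{document}
\maketitle

An assembly of repulsive grains stops flowing when its volume fraction $\phi$
reaches a jamming density $\phi_J$.\cite{Liu,OHern} \ Under shear, the stress and
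the velocity fluctuations near $\phi_J$ obey scaling laws in the shear rate
$\dot\gamma$ and in $\Phi\equiv\phi-\phi_J$.\cite{OT07,Hatano} \ Otsuki and
Hayakawa\cite{OH} proposed explicit exponents for these laws. According to them,
the granular temperature diverges as $\dot\gamma^2|\Phi|^{-2}$ below $\phi_J$, and
the shear stress as $\dot\gamma^2|\Phi|^{-\beta}$ with $\beta=4$, in every
dimension $D$.

Later work has favoured larger exponents. DeGiuli et al.\cite{DeGiuli} obtained
$\beta\simeq5.7$ by assuming that a flowing state resembles a destabilized marginal
solid, and V{\aa}gberg et al.\cite{Vagberg} measured $\beta=5.0\pm0.4$. Simulations
also suggest that the velocity fluctuations are insensitive to the mechanism of
dissipation,\cite{Andreotti} while the order parameter of the transition is still
under discussion.\cite{Olsson26} \ The theories all rest on scaling hypotheses.
There are rigorous results on the instantaneous viscosity of a given
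configuration,\cite{Berlyand} but we know of no proof that fixes an exponent of a
sustained flow near jamming.

In this letter, we give such a proof for two classes of systems whose jamming
density is known exactly. First, we specify the systems and state a lower bound on
the granular temperature. Second, we prove the bound, without using the equations
of motion. Third, we construct exact flows which show that its exponent is optimal.
Finally, we derive inequalities among the critical exponents. We do not determine
the exponents of amorphous bulk packings.

Let us consider $N$ spherical grains of mass $m$ in a Lees--Edwards cell of volume
$V$. The largest diameter is the unit of length. Two grains at distance $r_{ij}$
with overlap $\delta_{ij}\ge0$ repel each other with the elastic force
$k\delta_{ij}^\Delta$, where $\Delta\ge1$. Any other forces are allowed. We assume
only that the trajectories are absolutely continuous, that the time averages
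$\langle\cdots\rangle$ below exist, and that $r_{ij}\ge1/2$. With
$\Gamma=\dot\gamma\,e_x\otimes e_y$, the peculiar velocity is
$v_i=\dot r_i-\Gamma r_i$. The granular temperature, the elastic pressure and the
typical overlap are
\begin{equation}
T=\frac{m}{DN}\Big\langle\sum_i|v_i|^2\Big\rangle,\qquad
P=\frac{1}{DV}\Big\langle\sum_{\rm pairs}k\delta_{ij}^\Delta r_{ij}\Big\rangle,
\qquad p=(P/k)^{1/\Delta}.
\end{equation}
For rigid grains we set $p=0$.

We treat two systems. The {\it bulk system} consists of equal disks in a
two-dimensional cell of any size, for which $\phi_J=\pi/\sqrt{12}$. In the
{\it slender system}, the cell is about one grain wide, so that each grain forms a
layer normal to $e_y$ with its own images. The layer is a translate of a lattice
$\cal L$, which is a chain, a triangular lattice and a bcc lattice for $D=2$, 3 and
4, respectively. The spacing of $\cal L$ slightly exceeds 1, and we write $\rho$
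for its covering radius. The diameters may vary. We require that the contact
distance $\sigma_i$ of layers $i$ and $i+1$, less their overlap, exceeds $\rho$ by
a fixed margin, and that only consecutive layers touch in the densest stacking.
Since $\rho$ is at most $\sqrt{5/12}$ times the spacing, a finite polydispersity is
allowed. The layers then keep their order. They jam when all their separations
equal $H_i=(\sigma_i^2-\rho^2)^{1/2}$, where each grain has the isostatic number
$2D$ of contacts.

Our main result is that, for every $0<\epsilon<1$ and all sufficiently small
$|\Phi|+p$,
\begin{equation}\label{main}
T\ \ge\ c_\epsilon\,m\dot\gamma^2\,\big(|\Phi|+p\big)^{-2+2\epsilon}.
\end{equation}
In the slender system, this also holds with $\epsilon=0$. Here and below, $c$ and
$C$ are positive constants which may change from line to line. They are independent
of $N$, $\dot\gamma$, $\Phi$, $k$ and the motion. A subscript marks a dependence on
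$\epsilon$.

We begin by reducing eq.~\eqref{main} to a geometrical statement. Define the free
volume of a configuration by
\begin{equation}\label{psi}
\psi=\frac{\phi_J}{\phi}-1+\frac KN\sum_{\rm pairs}\delta_{ij},
\end{equation}
where $K$ is a large constant. We shall see that $\psi\ge0$. Take two
configurations $\{r_i\}$ and $\{r_i'\}$ with $\psi\le\psi_0$, whose cells differ by
the shear $A=1+\gamma\,e_x\otimes e_y$, and put $w_i=r_i'-Ar_i$. We shall prove
\begin{equation}\label{static}
W\equiv\frac1N\sum_i|w_i|^2\ \ge\ c
\qquad\text{if}\quad C_\epsilon\psi_0^{1-\epsilon}\le\gamma\le c .
\end{equation}
Thus, a strain of nearly the size of the free volume forces the grains to depart
from the affine motion by a finite fraction of their diameter.

Equation \eqref{main} follows from eq.~\eqref{static}. At most $CN$ pairs overlap,
so H\"older's inequality gives $\langle\psi\rangle\le C(|\Phi|+p)$. Let $\psi_0$ be
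four times this bound, and let $\gamma=C_\epsilon\psi_0^{1-\epsilon}$ and
$\tau=\gamma/\dot\gamma$. By Markov's inequality, for at least half of all times
$t$ we have $\psi\le\psi_0$ at both $t$ and $t+\tau$. The displacement
$w_i=r_i(t+\tau)-(1+\tau\Gamma)r_i(t)$ obeys
$dw_i/d\tau=v_i(t+\tau)+\Gamma w_i$, because $\Gamma^2=0$. Hence
$|w_i|^2\le4\tau\int_t^{t+\tau}|v_i|^2dt'$. Averaging over $i$ and $t$ gives
$c\le\tau^2T/m$, which is eq.~\eqref{main}.

Now, let us prove eq.~\eqref{static} for the slender system. Let $u_i$ and $Y_i$ be
the horizontal and vertical parts of $r_{i+1}-r_i$, and let $\delta_i$ be the total
overlap between the two layers. Let $\cal H$ be the set of hollows, that is, of
points at distance $\rho$ from $\cal L$. Each hollow lies strictly inside the
simplex formed by its $D$ nearest lattice points. Therefore
$\rho-{\rm dist}(u,{\cal L})\ge c\,{\rm dist}(u,{\cal H})$, and the condition
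$Y_i^2+{\rm dist}(u_i,{\cal L})^2\ge(\sigma_i-\delta_i)^2$ gives
$Y_i-H_i\ge c\,{\rm dist}(u_i,{\cal H})-C\delta_i$. Put
$f_i=Y_i-H_i+K\bar H\delta_i$, where $\bar H$ is the mean of the $H_i$. For large
$K$ we have
\begin{equation}\label{height}
|Y_i-H_i|+{\rm dist}(u_i,{\cal H})\le Cf_i,\qquad
\frac1N\sum_if_i\le\bar H\psi .
\end{equation}
In particular, $\psi\ge0$.

The hollows have rational coordinates in a basis of $\cal L$. We can thus fix a
horizontal vector $q$ with $q_x\ne0$ such that $q\cdot u$ is a multiple of $2\pi$
for all $u\in\cal H$. From eq.~\eqref{height},
\begin{equation}
q\cdot(w_{i+\ell}-w_i)=-\gamma q_x\sum_{j=i}^{i+\ell-1}H_j
+O\Big(\sum_{j=i}^{i+\ell-1}(f_j+f_j')\Big)\pmod{2\pi}.
\end{equation}
Let $\ell$ be the integer part of $1/(\gamma|q_x|\max_jH_j)$. The modulus of the
first term then lies between some $c_0>0$ and 1. The second term has a mean over
$i$ of at most $C\psi_0/\gamma$, which is below $c_0/4$ if $\gamma/\psi_0$ is
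large. Hence $|q\cdot(w_{i+\ell}-w_i)|\ge c_0/2$ for at least half of the indices
$i$. This proves eq.~\eqref{static} with $\epsilon=0$.

The bulk system is harder, because it can contain vacancies, dislocations and grain
boundaries in any arrangement. We first show that $\psi$ controls the local
disorder. We use the classical fact that, without overlaps, every Voronoi cell has
an area $\Omega_i\ge\Omega_0\equiv\sqrt3/2$, with equality only for the regular
hexagon circumscribed about the disk.\cite{FT} \ Let $o_i$ be the sum of the
overlaps within a fixed large distance of disk $i$. We call the disk
{\it hexagonal} if its cell has six sides and its six neighbours lie within a small
constant $h_*$ of the vertices of a regular hexagon of unit side centred at $r_i$.
Let $h_i\le h_*$ be the least such distance. Then
\begin{equation}\label{cell}
\Omega_i-\Omega_0+Co_i\ \ge\
\begin{cases}c\,h_i&\text{for a hexagonal disk},\\
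c\,(1+\Omega_i)&\text{otherwise}.\end{cases}
\end{equation}

To prove the first case, let $b_i=\sum_j|r_{ij}-1|$, summed over the six
neighbours. Consecutive neighbours are at least $1-o_i$ apart, so each angle between
consecutive bonds is at least $\pi/3-C(b_i+o_i)$. The six angles add up to $2\pi$,
and thus $h_i\le C(b_i+o_i)$. Expansion about the regular hexagon gives
$\Omega_i-\Omega_0=\sum_j(r_{ij}-1)/\sqrt{12}+O(h_i^2)$, where the sum is at least
$b_i-2o_i$. The first case follows for small $h_*$. If the second case failed for
all constants, there would be a sequence of non-hexagonal disks with $o_i\to0$ and
$\limsup\Omega_i\le\Omega_0$. Their cells are convex and contain a disk of radius
$1/4$, so they are uniformly bounded. A subsequence therefore converges to a cell of
a packing with area at most $\Omega_0$. This cell is the regular hexagon, so the
disks are eventually hexagonal, which is a contradiction. Summing eq.~\eqref{cell}
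over $i$, we find for large $K$
\begin{equation}\label{sum}
\sum_{\rm hexagonal}h_i+\sum_{\rm others}(1+\Omega_i)\le CN\psi ,
\end{equation}
and again $\psi\ge0$.

We need a continuum version of eq.~\eqref{sum}. Let $X$ be the set of all centres,
including periodic images, and let $B(z,R)$ be the disk of radius $R$ about a point
$z$. From now on, a lattice means a translated and rotated triangular lattice of
unit spacing. Put $\chi_X(z)=\min\{1,{\rm dist}(z,X)\}$ and
$d_B(X,X')=\sup_B|\chi_X-\chi_{X'}|$, and abbreviate $d_{B(z,1)}$ to $d_z$. The
misfit at $z$ and in a region $B$ are defined by
\begin{equation}
s(z)=\min_{\Lambda}d_{B(z,3)}(X,\Lambda),\qquad \mu(B)=\int_Bs(z)\,d^2z,
\end{equation}
where $\Lambda$ runs over all lattices. Suppose that $z$ lies in a hexagonal cell
and that all disks within distance 7 of $z$ are hexagonal. Gluing their hexagons
along common bonds gives $s(z)\le C\sum h_i$, summed over these disks. At all other
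points we use $s\le1$. Equation \eqref{sum} then yields
\begin{equation}\label{mean}
\mu({\rm cell})\le C\psi V .
\end{equation}
We write $\mu_z=\mu(B(z,1))$. Some point of $B(z,1)$ has $s\le\mu_z$. Hence we can
choose for each $z$ a {\it local lattice} $\Lambda_z$ with
$d_{B(z,2)}(X,\Lambda_z)\le\mu_z$.

To compare two lattices, let $[\Lambda,\Lambda']_B$ be the least value of
$\sup_{z\in B}|gz-z|$ among the proper rigid motions $g$ with $g\Lambda=\Lambda'$.
This distance obeys the triangle inequality, and for $j\ge1$
\begin{equation}\label{facts}
d_B\le[\ ,\ ]_B,\qquad [\ ,\ ]_{B(z,1)}\le Cd_z,\qquad
[\ ,\ ]_{B(z,jR)}\le j\,[\ ,\ ]_{B(z,R)} .
\end{equation}
The first inequality is immediate. For the second, note that $B(z,1)$ contains a
unit triangle of $\Lambda$, which for small $d_z$ lies within $d_z$ of a unit
triangle of $\Lambda'$. The third holds because $gz-z$ is affine in $z$.

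We say that $\Lambda$ {\it fits} $X$ on a disk with error $t$ if
$d_z(X,\Lambda)\le t$ for $99\%$ of the points $z$ of that disk. Suppose that
$\Lambda$ and $\Lambda'$ fit with a small error $t$ on two disks, and that both
contain a disk $B$ of at least half their radii. Then
\begin{equation}\label{compare}
[\Lambda,\Lambda']_B\le Ct .
\end{equation}
Indeed, $d_z(\Lambda,\Lambda')\le2t$ on more than half of $B$. At each such $z$,
eq.~\eqref{facts} gives a motion from $\Lambda$ to $\Lambda'$ which rotates by at
most $Ct$ and moves $z$ by at most $Ct$. These motions differ from one another only
by lattice translations. Fix one of them, $g$. The map $z\mapsto gz-z$ is either
constant, and we are done, or a similarity which takes $B$ to a disk of some radius
$\vartheta$. Half of that disk lies within $Ct$ of the lattice vectors. This
requires $\vartheta^2\le Ct^2(1+\vartheta^2)$, so $\vartheta\le Ct$ and
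eq.~\eqref{compare} follows.

The central step is to show that a small misfit enforces translational order over
long distances. We claim that there are an absolute constant $C_*\ge1$ and a
threshold $\lambda=\lambda(\epsilon)>0$ such that, for every centre $z_c$ and
$R=1,2,4,\dots$,
\begin{equation}\label{order}
\mu(B(z_c,3R))\le\lambda R^{1-\epsilon}\ \Longrightarrow\
\text{a lattice fits $X$ on $B(z_c,R)$ with error $C_*\lambda R^{-\epsilon}$}.
\end{equation}
We prove this by induction on $R$. We put $\kappa=10^{-6}$, choose a large power of
two $M=M(\epsilon)$, and then take $\lambda$ sufficiently small. Let $a$ and $b$ be
independent uniform points of $B=B(z_c,R)$. The segment $[a,b]$ meets a given disk
$B(z,l)$ with probability at most $Cl/R$. This is because the disk subtends an angle
of at most $Cl/|a-z|$ at $a$, and the mean of $1/|a-z|$ is at most $C/R$.

We first find one lattice $\Lambda_*$ such that, for all but a fraction $2\kappa$ of
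the pairs $(a,b)$,
\begin{equation}\label{rough}
\mu_z\le M\lambda,\qquad[\Lambda_z,\Lambda_*]_{B(z,1)}\le1/100
\qquad\text{for all }z\in[a,b].
\end{equation}
If $R<M$, we have $\mu_z\le M\lambda$ throughout $B$. We take
$\Lambda_*=\Lambda_{z_c}$ and go from $z_c$ to $z$ in at most $M$ steps of length at
most 1. Equation \eqref{facts} bounds the distance in eq.~\eqref{rough} by
$CM^3\lambda$. This case needs no inductive hypothesis.

If $R\ge M$, put $r=R/M$. We call $z\in B$ {\it regular} if
$\mu(B(z,3l))\le\lambda l^{1-\epsilon}$ for $l=1,2,4,\dots,r$. By Vitali's covering
lemma, there are disjoint disks $B(z_j,3l_j)$ violating this condition whose
fivefold enlargements cover all irregular points. They satisfy
\begin{equation}
\sum_jl_j\le r^\epsilon\sum_jl_j^{1-\epsilon}
\le r^\epsilon\mu(B(z_c,3R))/\lambda\le M^{-\epsilon}R .
\end{equation}
For large $M$, therefore, $[a,b]$ consists of regular points with probability at
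least $1-\kappa$. By Fubini's theorem, there is a point $a_*$ such that $[a_*,a]$
and $[a,b]$ are both regular for all but a fraction $2\kappa$ of the pairs.

At a regular point, the inductive hypothesis provides a fit $\Lambda(z,l)$ on each
$B(z,l)$. We compare $\Lambda_z,\Lambda(z,1),\Lambda(z,2),\dots,\Lambda(z,r)$
successively by eq.~\eqref{compare}. The errors form a geometric series, so
$[\Lambda_z,\Lambda(z,r)]_{B(z,1)}\le C_\epsilon C_*\lambda$. Next, we put
$\Lambda_*=\Lambda(a_*,r)$ and go from $a_*$ through $a$ to $z\in[a,b]$ in at most
$4M$ steps of length at most $r$. By eq.~\eqref{compare}, successive fits differ by
at most $CC_*\lambda$ on a disk of radius $r/2$. By eq.~\eqref{facts}, they differ
by at most $CC_*M\lambda$ on $B(z,1)$. Altogether,
$[\Lambda_z,\Lambda_*]_{B(z,1)}\le C_\epsilon C_*M^2\lambda$. This proves
eq.~\eqref{rough} for small $\lambda$.

To close the induction, we must improve this rough alignment to an estimate which
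does not contain $M$. For $z$ as in eq.~\eqref{rough}, let $g_z$ be the motion from
$\Lambda_z$ to $\Lambda_*$ which moves $B(z,1)$ by at most $1/100$. It is unique,
because a symmetry of a lattice which is close to the identity is the identity. For
two such points with $|z-z'|\le1$, we have
$d_z(\Lambda_z,\Lambda_{z'})\le\mu_z+\mu_{z'}$. Thus $\Lambda_z=g\Lambda_{z'}$,
where $g$ moves $B(z,3)$ by at most $C(\mu_z+\mu_{z'})$. The same uniqueness gives
$g_{z'}=g_zg$, so that
\begin{equation}\label{step}
|g_z-g_{z'}|\le C(\mu_z+\mu_{z'})\qquad\text{on }B(z,3).
\end{equation}

Divide $[a,b]$ into the least possible number $J$ of equal steps of length at most
1, with end points $z_0=a,\dots,z_J=b$. Put $E=\sum_j\mu_{z_j}$ and $U(z)=g_zz$.
Then
\begin{equation}\label{length}
\big|\,|U(b)-U(a)|-|b-a|\,\big|\le CE .
\end{equation}
Indeed, eq.~\eqref{step} shows that the polygon through the points $U(z_j)$ has
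length at most $|b-a|+CE$. Conversely, let $\xi_j$ divide $[U(a),U(b)]$ into $J$
equal steps, so that $|\xi_j-z_j|\le1/100$. The polygon through the points
$g_{z_j}^{-1}\xi_j$ joins $a$ to $b$, and by eq.~\eqref{step} its length is at most
$|U(b)-U(a)|+CE$. Equation \eqref{step} also shows that the rotational part of each
$g_{z_j}$ is within $CE$ of that of $g_b$, which we call $Q_b$. Summing over the
steps gives
\begin{equation}\label{angle}
|U(b)-U(a)-Q_b(b-a)|\le CE\,(1+|b-a|).
\end{equation}

Now $E$ is at most $C$ times the misfit in the unit neighbourhood of $[a,b]$. Its
mean over the pairs is thus at most $C\mu(B(z_c,3R))/R\le C\lambda R^{-\epsilon}$.
We call a pair {\it good} if it satisfies eq.~\eqref{rough} and
$E\le t\equiv C\lambda R^{-\epsilon}/\kappa$. All but a fraction $3\kappa$ of the
pairs are good. Take three disks of radius $R/10$ centred at the vertices of an
equilateral triangle inscribed in $B(z_c,R/2)$. By Markov's inequality, we can
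choose points $a_1,a_2,a_3$, one in each disk, such that the three pairs $(a_i,a_j)$
with $i<j$ are good, and all three pairs $(a_i,b)$ are good for $99\%$ of the points
$b\in B$.

By eq.~\eqref{length}, there is a rigid motion $G$ with $|U(a_i)-Ga_i|\le Ct$. It is
proper because $U$ moves points by at most $1/100$. For $b$ as above, put
$b'=G^{-1}U(b)$. Equation \eqref{length} gives $|b'-a_i|^2-|b-a_i|^2=O(Rt)$.
Subtracting these relations, we find $(a_i-a_j)\cdot(b'-b)=O(Rt)$, and therefore
$|U(b)-Gb|\le Ct$. We next apply eq.~\eqref{angle} to a point $a_i$ with
$|b-a_i|\ge R/10$. It shows that $Q_b$ is within $Ct$ of the rotational part of $G$.
Hence $|g_b-G|\le Ct$ on $B(b,1)$, and
\begin{equation}
d_b(X,G^{-1}\Lambda_*)\le\mu_b+[\Lambda_b,G^{-1}\Lambda_*]_{B(b,1)}\le Ct .
\end{equation}
The constants from eq.~\eqref{step} onward are independent of $M$, $\epsilon$ and
$C_*$. Thus $G^{-1}\Lambda_*$ is the required fit, with $C_*=C/\kappa$. This
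completes the proof of eq.~\eqref{order}.

We can now prove eq.~\eqref{static} for the bulk system. Let $X$ and $X'$ be the two
configurations, and let $R$ be the largest power of two below
$c_\epsilon\psi_0^{-1+\epsilon}$. It is large by the condition on $\gamma$. By
eq.~\eqref{mean}, the mean of $\mu(B(z_c,3R))$ over $z_c$ is at most $C\psi_0R^2$,
which is below $\lambda R^{1-\epsilon}/4$ for small $c_\epsilon$. Since $A$
preserves area, we can choose $z_c$ such that eq.~\eqref{order} applies to $X$ at
$z_c$ and to $X'$ at $Az_c$, and such that $\sum|w_i|^2\le CR^2W$ for the grains in
$B(z_c,R)$. We obtain two fits $\Lambda$ and $\Lambda'$, whose errors are below
$1/200$ for small $\lambda$.

Suppose that $W$ is smaller than a sufficiently small constant. Then $90\%$ of the
points $z\in B(z_c,R/2)$ have three properties: $d_z(X,\Lambda)\le1/200$,
$d_{Az}(X',\Lambda')\le1/200$, and $|w_i|\le1/100$ for all grains in $B(z,1)$. For
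such $z$, the nearest point $\xi\in\Lambda$ is within $1/200$ of some $r_i$. The
point $r_i'$ lies in $B(Az,1)$, and so within $1/200$ of $\Lambda'$. It follows that
${\rm dist}(A\xi,\Lambda')\le1/40$. For large $R$, this holds for at least $85\%$ of
the points $\xi$ of $\Lambda$ in $B(z_c,R/2)$. Let $q$ be a shortest reciprocal
vector of $\Lambda'$, so that $|q|/40<0.2$. Then
\begin{equation}\label{bragg}
\Big|\sum_{\xi\in\Lambda\cap B(z_c,R/2)}\exp(iq\cdot A\xi)\Big|\ge cR^2 .
\end{equation}

A shift of $\xi$ by a primitive vector $e$ of $\Lambda$ multiplies this sum by
$\exp(iq\cdot Ae)$, but changes only $O(R)$ boundary terms. Hence
$|\exp(iq\cdot Ae)-1|\le C/R$, and $A^{\rm T}q$ lies within $C/R$ of a reciprocal
vector of $\Lambda$. For small $\gamma$, that vector must have the length $|q|$.
Therefore
\begin{equation}
\big|\,|A^{\rm T}q|^2-|q|^2\big|=|2\gamma q_xq_y+\gamma^2q_x^2|\le C/R .
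\end{equation}
Among the six choices of $q$, there is one with $|2q_xq_y|\ge(\sqrt3/2)|q|^2$. We
obtain $\gamma\le C/R$, which contradicts $\gamma\ge C_\epsilon\psi_0^{1-\epsilon}$
for large $C_\epsilon$. Equations \eqref{static} and \eqref{main} are thus proved.

Next, let us verify that the exponent in eq.~\eqref{main} cannot be improved. We use
the frictionless model of Ref.~\citen{OH}, in which the damping acts only between
overlapping grains. Arrange the disks in rows along $x$ with the spacing $1-\delta$,
where $\delta\ge0$. Stack $\ell$ rows into a block so that each disk just touches
two disks of each adjacent row. Separate the facing rows of neighbouring blocks by a
unit distance, and move each block rigidly with the velocity $\dot\gamma y$ of its
centre. The forces within a row cancel, and all other forces vanish. This flow is
therefore an exact solution of Newton's equations. It has $p$ of order $\delta$, and
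\begin{equation}\label{blocks}
T\le m\dot\gamma^2\ell^2,\qquad
\frac{\phi_J}{\phi}-1=\Big(\frac2{\sqrt3}-1\Big)\frac1\ell-\frac{2\delta}3
+O(\delta^2+\delta/\ell).
\end{equation}
Intermediate densities are obtained by widening the gaps. For $\Phi\le0$, and also
for $\Phi>0$ with $\delta\ge4\Phi$, we find $T\le Cm\dot\gamma^2(|\Phi|+p)^{-2}$.
The same construction with $\delta=0$ works in the slender system.

In particular, rigid grains can flow at every $\phi<\phi_J$, whereas
eq.~\eqref{static} forbids their flow at $\phi_J$. The least temperature
$T_{\min}(\phi)$ among their flows satisfies
\begin{equation}\label{exact}
\lim_{\phi\uparrow\phi_J}\frac{\ln(T_{\min}/m\dot\gamma^2)}{\ln|\Phi|}=-2 ,
\end{equation}
where the infimum is also taken over $N$.

Let us now turn to the critical exponents. Suppose that a family of steady states of
either system obeys the scaling laws of Refs.~\citen{Hatano} and \citen{OH}. That
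is, $T$, the shear stress $S$, the pressure $P$ and the cooling rate
$\omega=\dot\gamma SV/NT$ are functions of $\dot\gamma/|\Phi|^\alpha$ multiplied by
$|\Phi|^{x_\Phi}$, $|\Phi|^{y_\Phi}$, $|\Phi|^{y'_\Phi}$ and $|\Phi|^{z_\Phi}$,
respectively. At $\Phi=0$ they are powers of $\dot\gamma$, with the exponents
$x_\gamma=x_\Phi/\alpha$ and so on. Above $\phi_J$, the inequality $\psi\ge0$ gives
$p\ge c\Phi$. In Bagnold's regime below $\phi_J$, we have $p\to0$ and
$T\propto\dot\gamma^2|\Phi|^{x_\Phi-2\alpha}$. Applying eq.~\eqref{main} there and
at $\Phi=0$, we obtain
\begin{equation}\label{ineq}
y'_\Phi\le\Delta,\qquad 2\alpha-x_\Phi\ge2,\qquad
x_\gamma\le2-\frac{2y'_\gamma}{\Delta}.
\end{equation}

The values of Ref.~\citen{OH} are $x_\Phi=\Delta+2$, $y_\Phi=y'_\Phi=\Delta$,
$z_\Phi=\Delta/2$ and $\alpha=(\Delta+4)/2$. They satisfy all three relations
\eqref{ineq} as equalities, for every $\Delta$. They were derived from three
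hypotheses: $y_\Phi=\Delta$, $z_\Phi=\Delta/2$, and an estimate of the mean free
path. If we keep the first two, which we have not proved, eq.~\eqref{ineq} takes the
place of the third. With the identity $\alpha=x_\Phi-y_\Phi+z_\Phi$, it gives
\begin{equation}\label{cond}
x_\Phi\ge\Delta+2,\qquad y_\gamma\le\frac{2\Delta}{\Delta+4},\qquad
\beta=2\alpha-y_\Phi\ge4 .
\end{equation}

We close with four remarks. First, the stress is bounded without any hypothesis in
the overdamped model,\cite{Durian,OT07} where a drag $-\zeta v_i$ balances the
elastic force. There the power $VS\dot\gamma$ equals
$\zeta\langle\sum_i|v_i|^2\rangle$, and $S\le DP/2$ because the forces are central
and repulsive. Since eq.~\eqref{main} only involves the velocities, we have
\begin{equation}
\frac D2P\ \ge\ S\ \ge\ c_\epsilon\,\zeta\dot\gamma\,
\big(|\Phi|+(P/k)^{1/\Delta}\big)^{-2+2\epsilon}.
\end{equation}
In both of our systems, the Newtonian viscosity thus diverges with an exponent of at
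least 2, and $y'_\gamma\le\Delta/(\Delta+2)$.

Second, some ingredients of the argument have precedents. Mills and
Snabre\cite{Mills} used transient solid clusters in a heuristic theory of dense
suspensions. The passage from local to global rigidity is the subject of
Ref.~\citen{FJM}, and the use of segments which avoid the defects follows the
slicing method of Chambolle et al.\cite{CCF} \ Those works start from a
single-valued displacement field. Dislocations prevent us from assuming one, and the
induction leading to eq.~\eqref{rough} constructs it. The stability of densest
packings was studied in Refs.~\citen{GFT} and \citen{BRR}. The latter proves order
on a logarithmic scale for $D=8$ and 24, and observes that the range cannot exceed
$1/\psi$. Equations \eqref{mean} and \eqref{order} give the range
$\psi^{-1+\epsilon}$ in the plane.

Third, $T$ includes every deviation from the linear velocity profile, and in the
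flows \eqref{blocks} it comes entirely from the steps of the profile. These flows
carry no shear stress, and we do not claim that they are stable. Equation
\eqref{exact} determines the exponent of the coldest flow. The flow selected by the
dynamics may diverge faster, but it cannot diverge more slowly.

Finally, the proof needs the structure of the jammed state, which is crystalline in
the bulk system and layered in the slender system. It does not apply to the point J
of an amorphous bulk mixture. The values reported there, $\beta=5.0\pm0.4$ for
inertial flows\cite{Vagberg} and a viscosity exponent near 2.8 for overdamped
flows,\cite{OT11,DeGiuli} lie on the side which our bounds allow. Equal spheres in a
three-dimensional bulk also remain open, because stacking faults cost no free
volume.

In conclusion, we have proved a lower bound on the granular temperature near jamming
for equal disks and for slender polydisperse systems in $D=2$, 3 and 4. Its exponent
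is optimal and is the same in all these systems. For them, the exponents of
Ref.~\citen{OH} lie on the boundary of the region permitted by excluded volume.

\end{document}
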